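\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\UB}{\mathtt{UB}}
\newcommand{\DSIC}{\texttt{DSIC}}
\newcommand{\LAMP}{\texttt{LAMP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{LAMP: Near-Optimal Deterministic Black-Box Mechanism Design\\ for Downward-Closed Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether every approximation algorithm for welfare maximization in a downward-closed single-parameter environment can be turned, as a black box, into a truthful mechanism with a comparable approximation ratio. For deterministic transformations we answer this question in the negative. With $n$ agents and polynomially many queries, the optimal loss is $n^{1/3}$ up to a logarithmic factor.

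We use three tools: a menu of black-box answers that is fixed before the winners' bids are used, a doubling ladder of budgets that selects the possible winners, and an adversary that isolates the agent whose bid was raised last. They lead to three results.

First, a deterministic transformation with $O(n\log n)$ queries turns every $c$-approximation algorithm into a truthful $O(c\,n^{1/3}\log^{2/3}n)$-approximate mechanism.

Second, every deterministic truthful transformation with $Q\geq n$ queries turns some $3$-approximation algorithm into a mechanism with ratio $\Omega((n/\log Q)^{1/3})$, even if it can also test allocations for feasibility.

Third, the loss remains polynomial when every value is $1$ or $n^{\alpha}$, for each fixed $\alpha\in(0,1)$. This is the range of values left open by Suksompong.
\end{abstract}

\section{Introduction}

Algorithmic mechanism design asks how to allocate resources efficiently when their values are private. In many applications, each participant is described by one number. An advertiser has a value per click, and a customer of a cloud platform has a value per unit of capacity. The feasible allocations can be complicated, but it is always possible to give a participant less. Such environments are called \emph{single-parameter} and \emph{downward-closed}.

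A designer often has a good approximation algorithm that was built without regard to incentives. By Myerson's Lemma~\cite{Mye81}, it can be made truthful by payments exactly when it is monotone, meaning that a higher bid never receives less. A \emph{black-box transformation} would repair any such algorithm by running it on suitably chosen inputs. The factor by which the approximation ratio deteriorates is the \emph{loss} of the transformation.

Chawla, Immorlica, and Lucier~\cite{CIL12} proved that a polynomial loss is unavoidable in general single-parameter environments. Their argument needs allocations that cannot be rounded down, so it does not apply to downward-closed environments. Whether these admit a black-box transformation is asked in Roughgarden's lecture notes~\cite{Rou13} and is the subject of a paper by Suksompong~\cite{Suk17}. For two possible values, Suksompong obtains a constant loss when their ratio is $O(1)$ or $\Omega(n)$, and leaves the intermediate ratios open. To our knowledge, the literature contains no superconstant lower bound on the loss of general truthful transformations in these environments.

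In this paper, we determine the optimal loss of deterministic transformations up to a factor of $O(\log n)$.

\paragraph{Our technical tools.}
Our starting point is the tagged partition of Shi, Lavi, and Zhang~\cite{SLZ26}, developed for contract design. They evaluate a black box on a doubling sequence of budgets, store the answers as \emph{tags}, and return the best affordable tag. The tags do not depend on the bids, so the result is monotone however the black box behaves. Their black box takes a single number as input, whereas ours takes $n$ bids. We keep both parts of their idea, but only require the tags to be unaffected by the bids of the agents who can still win.

Our first tool is a \emph{tagged menu}. For any set of $k$ agents, we compute a short list of allocations without reading their bids. Its best member approximates the optimum on these agents with a loss of about $\sqrt{k}$.

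Our second tool is a \emph{budget ladder}, which selects about $k$ \emph{finalists} and one more tag. A finalist cannot change either by raising her bid. The extra tag accounts for all eliminated agents with a loss of about $n/k$. The two losses add rather than multiply, and they balance near $k=n^{2/3}$.

Our third tool is an \emph{isolating adversary}. It raises the bids of current winners one at a time, so monotonicity forces the mechanism to serve the most recently raised agent. The adversary's black box never places this agent in a valuable group. The mechanism must therefore keep giving a small amount to many agents, long after it has become much better to give a large amount to a few.

\paragraph{Our results.}
Our first result is the \emph{LAdder and Menu Procedure} (\LAMP{}), a deterministic truthful transformation with loss $O(n^{1/3}\log^{2/3}n)$ (Theorem~\ref{thm:upper}). It needs no knowledge of the feasible set, the range of values, or the ratio of the black box.

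Our second result shows that the exponent $1/3$ is optimal (Theorem~\ref{thm:lower}). For every fixed $\varepsilon>0$, a deterministic truthful transformation with $Q\geq n$ queries loses $\Omega((n/\log Q)^{1/3})$ on some $(2+\varepsilon)$-approximation algorithm. The loss is thus polynomial even with $2^{n^{0.99}}$ queries. The bound is unconditional and allows membership queries to the feasible set.

Our third result gives a polynomial lower bound for the two values $1$ and $n^\alpha$, for every $\alpha\in(0,1)$ (Theorem~\ref{thm:two}). It answers the question of~\cite{Suk17} for deterministic transformations.

Two features of the model are necessary for a polynomial lower bound. One is determinism, since random sampling gives a loss of $O(\log n)$ (Section~\ref{sec:random}). The other is that agents can receive different positive amounts, as in the models of~\cite{CIL12,Rou13,Suk17}. For binary allocations a logarithmic loss is already known~\cite{BLP09}. We do not determine the optimal loss in these two cases, or for black boxes with ratio at most $2$.

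\paragraph{Other related literature.}
Babaioff, Lavi, and Pavlov~\cite{BLP09} handle binary allocations with loss $O(\log(v_{\max}/v_{\min}))$, using an ascending process that leaves the provisional winners untouched. Our ladder uses this device, together with doubling targets as in~\cite{BGG22}. For binary allocations and a known feasible set, the optimal ratio of clock auctions is $\Theta(\log n)$ without randomization and $\Theta(\log n/\log\log n)$ with it~\cite{CGS22,AAA26}. Those lower bounds concern a restricted auction format, whereas ours allow every deterministic monotone rule.

Essentially lossless transformations exist for symmetric environments~\cite{HWZ11}, for packing problems with an FPTAS~\cite{DR14}, and under Bayesian incentive compatibility~\cite{HL10}. Pass and Seth~\cite{PS14} extend~\cite{CIL12} to known feasibility constraints, assuming one-way functions, again without downward closure. In downward-closed environments, Suksompong~\cite{Suk17} rules out preserving a constant fraction of the algorithm's welfare on every input. He also rules out preserving its ratio exactly with queries close to the bid profile. Gergatsouli, Lucier, and Tzamos~\cite{GLT19} prove a polynomial loss in expected welfare for maximal-in-distributional-range mechanisms. None of these results bounds our notion of loss by more than a constant.

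\section{Preliminaries}\label{sec:prelim}

\paragraph{Environments and algorithms.}
There are $n\geq2$ agents. Agent $i$ has a private value $v_i\geq0$ per unit received. An \emph{environment} is a nonempty compact set $\F\subseteq\mathbb{R}_{\geq0}^n$ of feasible allocations that is downward-closed: if $x\in\F$ and $0\leq y\leq x$, then $y\in\F$. The welfare of $x$ is $v\cdot x$, and $\OPT(v)=\max_{x\in\F}v\cdot x$. An \emph{algorithm} is a function $A:\mathbb{R}_{\geq0}^n\to\F$. It is a \emph{$c$-approximation} if $v\cdot A(v)\geq\OPT(v)/c$ for every $v$.

For $U\subseteq[n]$, let $\one_U$ be its indicator vector and let $v(U)=\sum_{i\in U}v_i$. We write $\one=\one_{[n]}$ and $e_i=\one_{\{i\}}$. The $k$-th harmonic number is $\mathcal{H}_k$, and $\ell=\lceil\log_2n\rceil$. All ties are broken in a fixed order.

\paragraph{Transformations and incentive compatibility.}
A \emph{transformation} receives a bid profile $b$, makes adaptive queries, and outputs an allocation $x(b)\in\F$. It has no other access to $A$ or $\F$. There are two kinds of queries.
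\begin{itemize}
\item An \emph{algorithm query} submits any $w\in\mathbb{R}_{\geq0}^n$ and receives $A(w)$.
\item A \emph{membership query} submits a vector and learns whether it belongs to $\F$.
\end{itemize}
Our upper bounds use only the first kind, and our lower bounds allow both.

The rule $x$ is \emph{monotone} if each $x_i(b)$ is nondecreasing in $b_i$. Myerson's Lemma~\cite{Mye81} states that, for quasi-linear agents, some payments make $x$ dominant-strategy incentive compatible (\DSIC{}) if and only if $x$ is monotone. In that case the payments
\begin{equation}\label{eq:payment}
b_i\,x_i(b)-\int_0^{b_i}x_i(t,b_{-i})\,dt
\end{equation}
are \DSIC{}, nonnegative, and individually rational.

\begin{definition}[Loss]
A transformation has loss at most $\zeta$ if, for every environment and every $c$, it turns every $c$-approximation algorithm into a $\zeta c$-approximate allocation rule.
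\end{definition}

\paragraph{Normalization.}
Our upper bounds begin with $n$ queries that do not depend on the bids. Let $u_i$ be the $i$-th coordinate of $A(e_i)$. If $A$ is a $c$-approximation, then $x_i\leq cu_i$ for all $x\in\F$. We discard the agents with $u_i=0$. For every other agent, we divide her allocation by $u_i$ and multiply her bid by $u_i$, which preserves welfare and monotonicity.

In the new units, let $A[U]$ denote $A(\one_U)$ with the coordinates outside $U$ set to zero. The vectors $A[U]$ and $e_i$ are feasible, and every $x\in\F$ satisfies
\begin{equation}\label{eq:normal}
x_i\leq c\quad\text{for all }i,\qquad\text{and}\qquad\sum_{i\in U}x_i\leq c\,\|A[U]\|_1\quad\text{for all }U.
\end{equation}

\section{Tagged Menus}\label{sec:menu}

A \emph{menu} is a finite list of feasible allocations, which we call tags. We first recall why a fixed menu is useful.

\begin{lemma}\label{lem:mir}
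Choosing a tag $x$ that maximizes $b\cdot x$ over a fixed menu is a monotone rule.
\end{lemma}

\begin{proof}
Let $x$ be chosen at $b$, and let $x'$ be chosen at $b'=(b_i',b_{-i})$ with $b_i'>b_i$. Adding $b\cdot x\geq b\cdot x'$ and $b'\cdot x'\geq b'\cdot x$ gives $(b_i'-b_i)(x_i'-x_i)\geq0$.
\end{proof}

For a nonempty set $N$ of $K$ agents, put $\theta=\sqrt{K/\mathcal{H}_K}$. The procedure $\mathtt{Menu}(N)$ is as follows.
\begin{enumerate}
\item Start with the tags $e_i$ for $i\in N$, and set $U=N$.
\item If $U=\emptyset$, stop. Otherwise compute $y=A[U]$.
\item If, for some $r\geq1$, the $r$-th largest coordinate of $y$ is at least $\theta/r$, let $Y$ consist of the agents with the $r$ largest coordinates. Add the tag $(\theta/r)\one_Y$, remove $Y$ from $U$, and return to Step~2. If there is no such $r$, stop.
\end{enumerate}
We let $\mathtt{Menu}(\emptyset)$ be empty. The procedure reads no bids and makes at most $K$ queries. Each tag from Step~3 is at most $y$ and hence feasible.

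Step~3 is the sharing test of~\cite{FiatGHK02}, called toll sharing in~\cite{SLZ26}, applied to allocations instead of bids. The balance between single agents and large groups resembles the $O(\sqrt m)$-approximate mechanism of~\cite{DNS10} for auctions with $m$ items.

\begin{lemma}\label{lem:menu}
Let $\mu$ be the largest welfare at $b$ of a tag in $\mathtt{Menu}(N)$. Every $x\in\F$ satisfies
\[
\sum_{i\in N}b_ix_i\leq2c\sqrt{K\mathcal{H}_K}\cdot\mu.
\]
\end{lemma}

\begin{proof}
Let $U$ be the set that remains at the end. Each removed set $Y$ satisfies $(\theta/|Y|)\,b(Y)\leq\mu$. These sets partition $N\setminus U$, so $b(N\setminus U)\leq K\mu/\theta$. By Eq.~\eqref{eq:normal}, their agents contribute at most $cK\mu/\theta$ to the sum.

If $U\neq\emptyset$, the $r$-th largest coordinate of $A[U]$ is below $\theta/r$ for every $r$. Hence $\|A[U]\|_1\leq\theta\mathcal{H}_K$. The tags $e_i$ show that $b_i\leq\mu$ for all $i\in N$. By Eq.~\eqref{eq:normal}, the agents in $U$ contribute at most $c\theta\mathcal{H}_K\mu$. Both bounds equal $c\sqrt{K\mathcal{H}_K}\,\mu$.
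\end{proof}

\section{Finalist Selection with a Budget Ladder}\label{sec:ladder}

Applied to all agents, Lemma~\ref{lem:menu} gives a loss of $O(\sqrt{n\log n})$. To do better, we first reduce the number of agents.

\subsection{Algorithm Description}

Fix an integer $k\in[n]$. The procedure $\mathtt{Ladder}(b)$ maintains a set $N$ of active agents, a budget $B$, and a tag $z$. We write $W=\supp(z)$ for the support of the current tag. Initially all agents are active, $B=0$, and $z=0$. While $|N\setminus W|\geq2$, it performs the following \emph{round}.
\begin{enumerate}
\item Remove from $N$ the lowest bidder $j$ of $N\setminus W$, and set $B\leftarrow\max\{2B,b_j\}$.
\item For $r=\ell,\ell-1,\ldots,0$:
\begin{enumerate}
\item Remove from $N$ every agent of $N\setminus W$ whose bid is below $B/2^r$. Let $U=N\setminus W$. If $U=\emptyset$, halt the whole procedure.
\item If $r>0$, obtain $y$ from $A[U]$ by keeping only its $k$ largest coordinates. If $r=0$, let $y=e_i$ for the agent $i\in U$ of smallest index.
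\item If $\|y\|_1\geq2^r$, set $z\leftarrow y$ and end the round. We say that the round \emph{succeeds}.
\end{enumerate}
\end{enumerate}
The output is the final pair $(N,z)$. The members of $N$ are the \emph{finalists}.

The test in Step~2(c) always passes when $r=0$, so each round either succeeds or halts the procedure. Each round removes an agent, so there are at most $n\ell$ queries. Throughout, $z$ is feasible, $W\subseteq N$, and $|W|\leq k$. There are therefore at most $k+1$ finalists.

\subsection{Stability and Approximation Analysis}

\begin{lemma}\label{lem:stable}
If a finalist raises her bid, the output of $\mathtt{Ladder}$ does not change.
\end{lemma}

\begin{proof}
A finalist is never the lowest bidder chosen in Step~1, so her bid never sets the budget. She also meets every price offered to her in Step~2(a). Raising her bid changes none of these comparisons, and no other step reads the bids. The two executions are identical.
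\end{proof}

\begin{lemma}\label{lem:ladder}
Let $(N,z)=\mathtt{Ladder}(b)$. Every $x\in\F$ satisfies
\[
\sum_{i\notin N}b_ix_i\leq8c\Big(1+\frac{\ell n}{k}\Big)\,b\cdot z.
\]
\end{lemma}

\begin{proof}
If there is no round, the left side is zero. Otherwise, consider a round with budget $B$. The agent removed in Step~1 contributes at most $cB$ to the left side. The agents removed at $r=\ell$ have bids below $B/n$, so together they contribute at most $cB$.

The agents removed at an index $r-1<\ell$ have bids below $2B/2^r$. They belong to the set $U$ that failed the test at index $r\geq1$. The $k$ largest coordinates of $A[U]$ carry at least a $k/n$ fraction of its sum, so $\|A[U]\|_1<2^rn/k$. By Eq.~\eqref{eq:normal}, these agents contribute at most $2cBn/k$. The whole round thus contributes at most $2cB(1+\ell n/k)$.

Let $B^*$ be the last budget. The budgets at least double from round to round, so their sum is at most $2B^*$. It remains to show that $b\cdot z\geq B^*/2$.

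A successful round with budget $B$ produces a tag of welfare at least $(B/2^r)\cdot2^r=B$. This suffices if the last round succeeds. If it halts, then Step~2(a) removed an agent whose bid is at least $b_j$ and below $B^*$. Hence $B^*>b_j$, so there was a previous round, and its budget was $B^*/2$. That round succeeded and produced $z$.
\end{proof}

\section{Deterministic Transformations: Upper and Lower Bounds}

We now combine the two procedures, and then show that the resulting loss is nearly optimal.

\subsection{The Ladder and Menu Procedure}

After normalizing, \LAMP{} computes $(N,z)=\mathtt{Ladder}(b)$ with $k=\lceil n^{2/3}\ell^{1/3}\rceil$. It appends $z$ to $\mathtt{Menu}(N)$ and returns a tag of maximum welfare at $b$.

\begin{theorem}\label{thm:upper}
\LAMP{} is a deterministic \DSIC{} transformation with loss $O(n^{1/3}\log^{2/3}n)$. Its allocation and payments can be computed with $O(n\log n)$ algorithm queries and polynomially many arithmetic operations.
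\end{theorem}

\begin{proof}
Only finalists receive a positive amount, so it suffices to check monotonicity when a finalist raises her bid. By Lemma~\ref{lem:stable}, the list of tags is then unchanged, and Lemma~\ref{lem:mir} applies.

Let $\mu$ be the welfare of the output. Applying Lemmas~\ref{lem:menu} and~\ref{lem:ladder} to an optimal allocation gives
\[
\OPT(b)\leq c\Big(2\sqrt{(k+1)\mathcal{H}_{k+1}}+8+\frac{8\ell n}{k}\Big)\mu=O\big(c\,n^{1/3}\log^{2/3}n\big)\,\mu.
\]
There are at most $n+n\ell+k+1$ queries.

For a finalist $i$, let $\tau_i$ be the largest number that she faced while in $N\setminus W$, either as the lowest bid $b_j$ in Step~1 or as a price in Step~2(a). Set $\tau_i=0$ if there is none. Any bid above $\tau_i$ gives the same list of tags. With a bid below $\tau_i$, the execution is unchanged until she first loses a comparison, at which point she is removed. Let $g(t)$ be the largest welfare at $(t,b_{-i})$ of a tag in the list. For $t>\tau_i$, her allocation is the slope of the piecewise linear function $g$, except possibly at its breakpoints. The integral in Eq.~\eqref{eq:payment} is therefore $g(b_i)-g(\tau_i)$, which requires no further queries.
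\end{proof}

\subsection{Impossibility Results}

Fix $\varepsilon\in(0,1]$ and an integer $Q\geq n$. An \emph{instance} is an environment together with a $(2+\varepsilon)$-approximation algorithm for it. A deterministic transformation is \emph{admissible} on a set $D$ of bid profiles if, on every instance, it is feasible and monotone on $D$ and makes at most $Q$ queries at each profile of $D$. Its queries need not lie in $D$. We make no use of the normalization in this part.

\begin{theorem}\label{thm:lower}
For every transformation that is admissible on $[1,n]^n$, there is an instance on which its approximation ratio over $[1,n]^n$ is $\Omega\big((\varepsilon n/\log Q)^{1/3}\big)$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $h>1$. For every transformation that is admissible on $\{1,h\}^n$, there is an instance on which its approximation ratio over $\{1,h\}^n$ is
\[
\Omega\bigg(\min\bigg\{h^{1/2},\ \Big(\frac{\varepsilon n}{h\log Q}\Big)^{1/2},\ \Big(\frac{\varepsilon n}{\log Q}\Big)^{1/5}\bigg\}\bigg).
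\]
For fixed $\varepsilon$, polynomial $Q$, and $h=n^\alpha$ with fixed $\alpha\in(0,1)$, this ratio is $n^{\Omega(1)}$.
\end{theorem}

The black box has ratio at most $3$, so both theorems also bound the loss. In particular, the optimal loss with polynomially many queries lies between $\Omega((n/\log n)^{1/3})$ and $O(n^{1/3}\log^{2/3}n)$.

Chains of single-bid changes also appear in~\cite{CIL12,Suk17}. Here both the chain and the instance are built in response to the transformation.

\subsection{The Isolating Adversary}

Put
\begin{equation}\label{eq:m}
M=(n+1)(Q+1),\qquad m=\Big\lceil\frac{6}{\varepsilon}\ln(4M)\Big\rceil=O\Big(\frac{\log Q}{\varepsilon}\Big).
\end{equation}
The adversary will answer at most $M$ queries. It has two parameters, a number $\gamma\in(0,1)$ and an integer $s$ with $m\leq s\leq n$.

It maintains a list $\mathcal{Y}$ of \emph{accepted} sets of size at most $s$, and a list $\mathcal{R}$ of \emph{rejected} sets of size greater than $m$. Both start empty. The current environment is
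\[
\F(\mathcal{Y})=\big\{x\in[0,1]^n:\ x\leq\gamma\one,\ \text{ or }\ |\supp(x)|\leq m,\ \text{ or }\ \supp(x)\subseteq Y\text{ for some }Y\in\mathcal{Y}\big\}.
\]
This set is compact and downward-closed. Whatever sets are accepted, the optimum at $w$ is at most
\[
\UB(w)=\max\Big\{\gamma\,w([n]),\ \max_{|P|\leq s}w(P)\Big\}.
\]
The following lemma lets the adversary respect its earlier rejections.

\begin{lemma}\label{lem:thin}
Suppose $|\mathcal{R}|\leq M$. For every $w\geq0$, every set $P$ has a subset $Y$ that contains no rejected set and satisfies $w(Y)\geq(1-\varepsilon/3)\,w(P)$.
\end{lemma}

\begin{proof}
Delete each element of $P$ independently with probability $\varepsilon/6$. By Markov's inequality, the deleted weight exceeds $(\varepsilon/3)w(P)$ with probability at most $1/2$. The remaining set contains a rejected set with probability at most $Me^{-\varepsilon m/6}\leq1/4$. Some outcome avoids both events.
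\end{proof}

\paragraph{Phases.}
Fix heights $1=h_0<h_1\leq\cdots\leq h_T$, where $T\leq n$. The adversary chooses distinct agents $i_1,\ldots,i_T$ one at a time. In the profile $v^t$, the \emph{raised} agents $i_1,\ldots,i_t$ have values $h_1,\ldots,h_t$, and all others have value $1$. The number $\UB(v^t)$ does not depend on which agents are chosen.

In phase $t=0,\ldots,T$, the adversary first poses the algorithm query $v^t$ to itself. It then runs the transformation on $v^t$. Let $O_t=\{i_1,\ldots,i_{t-1}\}$, with $O_0=O_1=\emptyset$. This set excludes the most recently raised agent $i_t$. Queries in phase $t$ are answered as follows.
\begin{itemize}
\item A membership query $x$ is answered according to the current $\F(\mathcal{Y})$. If the answer is negative and $x\in[0,1]^n$, then $\supp(x)$ is rejected.
\item An algorithm query that was asked before receives the same answer.
\item For a new algorithm query $w$, take a set $P$ of $s$ agents of largest weight. Apply Lemma~\ref{lem:thin} to the heavier of $P\cap O_t$ and $P\setminus O_t$, and accept the resulting set $Y$. Return whichever of $\one_Y$ and $\gamma\one$ has larger welfare at $w$. We call $Y$ \emph{fresh} if it was taken from $P\setminus O_t$.
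\end{itemize}

\begin{lemma}\label{lem:consistent}
At any moment, some instance with environment $\F(\mathcal{Y})$ agrees with all answers given so far. In this instance, $\OPT(w)\geq\UB(w)/3$ for every algorithm query $w$ asked so far.
\end{lemma}

\begin{proof}
The environment only grows, so returned allocations and positive membership answers remain valid. A negative answer for $x\in[0,1]^n$ remains valid because no set accepted later contains $\supp(x)$. The answer to an algorithm query $w$ has welfare at least
\[
\frac{1-\varepsilon/3}{2}\,\UB(w)\geq\frac{\UB(w)}{2+\varepsilon}.
\]
On every input that has not been queried, let the algorithm return an optimal allocation of $\F(\mathcal{Y})$. Since $\OPT\leq\UB$, this defines a $(2+\varepsilon)$-approximation.
\end{proof}

We next show how to choose the raised agents. The aim is that no fresh set collects many of them. For this we use an exponential potential in the manner of Erd\H{o}s and Selfridge~\cite{ES73}.

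\begin{lemma}\label{lem:trap}
Suppose that $\lambda\geq1$ and that numbers $0<B_t\leq\UB(v^t)$, for $t=0,\ldots,T$, satisfy
\begin{enumerate}[label=(\roman*)]
\item $s+mh_t<B_t/\lambda$ for every $t$;
\item $\gamma(h_1+\cdots+h_t)\leq B_t/(2\lambda)$ for every $t$;
\item $\sum_{t=0}^{T-1}2\lambda\gamma s/B_t\leq m/2$;
\item $B_T>2\lambda\gamma n$.
\end{enumerate}
Then every transformation admissible on $\{h_0,\ldots,h_T\}^n$ has, on some instance, an approximation ratio greater than $\lambda/3$ over these profiles.
\end{lemma}

\begin{proof}
Suppose that the ratio is at most $\lambda/3$ on every instance. Let $x^t$ be the output in phase $t$, and let $C_t$ be the set of unraised agents that receive a positive amount in $x^t$. At the end of phase $t$, define
\[
\Phi_t=\sum_{Y\in\mathcal{Y}\text{ fresh}}2^{|Y\cap\{i_1,\ldots,i_t\}|}.
\]
The adversary chooses as $i_{t+1}$ an agent of $C_t$ whose raising increases this sum the least. We prove by induction on $t$ that
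\begin{equation}\label{eq:candidates}
|C_t|\geq\frac{B_t}{2\lambda\gamma}.
\end{equation}
This shows that the next agent can always be chosen. For $t=T$, condition~(iv) then gives $|C_T|>n$, a contradiction. Assume that Eq.~\eqref{eq:candidates} holds for all phases before $t$.

\emph{Fresh sets contain few raised agents.} Let $\tau<t$. A uniformly random member of $C_\tau$ lies in a given accepted set with probability at most $s/|C_\tau|$. Raising $i_{\tau+1}$ therefore multiplies the potential by at most $1+s/|C_\tau|$. Phase $\tau+1$ accepts at most $Q+1$ fresh sets, and these contain no raised agent other than $i_{\tau+1}$. Hence
\[
\Phi_0\leq Q+1,\qquad\Phi_{\tau+1}\leq\Big(1+\frac{s}{|C_\tau|}\Big)\Phi_\tau+2(Q+1).
\]
The induction hypothesis, condition~(iii), and Eq.~\eqref{eq:m} give
\[
\Phi_t\leq2M\exp\Big(\sum_{\tau<t}\frac{s}{|C_\tau|}\Big)\leq e^{m/6}e^{m/2}\leq2^m.
\]
Thus every fresh set contains at most $m$ raised agents at the end of phase $t$.

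\emph{The output serves $i_t$ and has high welfare.} Take the instance given by Lemma~\ref{lem:consistent} at the end of phase $t$. The transformation is deterministic, so on this instance its outputs at $v^0,\ldots,v^t$ are $x^0,\ldots,x^t$. It follows that $x^t\in\F(\mathcal{Y})$ and
\begin{equation}\label{eq:needed}
v^t\cdot x^t\geq\frac{3}{\lambda}\OPT(v^t)\geq\frac{B_t}{\lambda}.
\end{equation}
For $t\geq1$, monotonicity also gives $x^t_{i_t}\geq x^{t-1}_{i_t}>0$.

\emph{The output is at most $\gamma\one$.} Suppose not. Then $\supp(x^t)$ has size at most $m$ or lies in an accepted set $Y$. In the second case, if $t\geq1$, then $Y$ contains $i_t$. Every accepted set that is not fresh lies in $O_t$, so $Y$ is fresh. If $t=0$, there are no raised agents at all. In every case, $x^t$ serves at most $s$ agents, of whom at most $m$ are raised. Its welfare is at most $s+mh_t$, which contradicts condition~(i) and Eq.~\eqref{eq:needed}.

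\emph{The output serves many unraised agents.} Since $x^t\leq\gamma\one$, condition~(ii) bounds the welfare of the raised agents by $B_t/(2\lambda)$. The other agents contribute at most $\gamma|C_t|$. Eq.~\eqref{eq:needed} now yields Eq.~\eqref{eq:candidates}.
\end{proof}

\subsection{Choosing the Parameters}

In both proofs we may assume that $\lambda\geq1$, since otherwise the claimed bound is at most a constant.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\[
\lambda=\Big\lfloor\Big(\frac{n}{128m}\Big)^{1/3}\Big\rfloor,\qquad\gamma=\frac{1}{8\lambda},\qquad s=4\lambda m,\qquad V=\gamma n.
\]
Then $V/s=n/(32\lambda^2m)\geq4\lambda$. Let $J$ be the least integer with $2^J>2\lambda$, and let $T=Js$. The heights double after every $s$ agents:
\[
h_t=2^{\lceil t/s\rceil}\,\frac{V}{s}\quad(t\geq1),\qquad B_t=2^{\lfloor t/s\rfloor}\,V\quad(t\geq0).
\]
Since $J\leq2^J\leq4\lambda$, we have $s\leq T\leq16\lambda^2m\leq n$, and all heights lie in $[1,n]$.

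For $t<s$, the allocation $\gamma\one$ shows that $B_t\leq\UB(v^t)$. For $t\geq s$, there are $s$ agents of value $B_t/s$, which gives the same inequality. We check the four conditions of Lemma~\ref{lem:trap}.
\begin{enumerate}[label=(\roman*)]
\item We have $mh_t\leq2mB_t/s=B_t/(2\lambda)$ and $s\leq V/(4\lambda)<B_t/(2\lambda)$.
\item The first $t$ heights sum to at most $2^{\lceil t/s\rceil+1}V\leq4B_t$, and $4\gamma=1/(2\lambda)$.
\item Since $\sum_t1/B_t\leq2s/V$, the sum is at most $4\lambda s^2/n=64\lambda^3m^2/n\leq m/2$.
\item We have $B_T=2^JV>2\lambda\gamma n$.
\end{enumerate}
The ratio therefore exceeds $\lambda/3=\Omega((\varepsilon n/\log Q)^{1/3})$ on some instance.
\end{proof}

\begin{remark}
The hard environment has a simple description. After multiplying all amounts by $8\lambda$, each maximal allocation either gives one unit to every agent or gives $8\lambda$ units to each member of a small group.
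\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\lambda$ be the largest integer satisfying
\[
5\lambda^2\leq h,\qquad8\lambda^2mh\leq n,\qquad324\lambda^5m\leq n.
\]
Set $s=T=9\lambda^2m\leq n$ and $\gamma=4\lambda mh/n\leq1/(2\lambda)$. Let $h_t=h$ for $t\geq1$, and let $B_t=\max\{\gamma n,th\}$. Since $t\leq s$, we have $B_t\leq\UB(v^t)$. The conditions of Lemma~\ref{lem:trap} hold for the following reasons.
\begin{enumerate}[label=(\roman*)]
\item We have $s+mh\leq\frac{9}{5}mh+mh<4mh=\gamma n/\lambda\leq B_t/\lambda$.
\item We have $\gamma th\leq B_t/(2\lambda)$.
\item Since $B_t\geq\gamma n$, the sum is at most $2\lambda s^2/n=162\lambda^5m^2/n\leq m/2$.
\item We have $B_T\geq9\lambda^2mh>8\lambda^2mh=2\lambda\gamma n$.
\end{enumerate}
The ratio exceeds $\lambda/3$ on some instance, and Eq.~\eqref{eq:m} gives the stated bound.
\end{proof}

\section{Comparison with Randomized Transformations}\label{sec:random}

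A randomized transformation is \emph{universally} \DSIC{} if it is a distribution over deterministic \DSIC{} transformations. Its welfare is measured in expectation. The transformation below combines the standard techniques of random sampling~\cite{FiatGHK02} and a random price. We claim no novelty for it, and include the proof to show that Theorem~\ref{thm:lower} separates deterministic from randomized transformations.

Normalize as in Section~\ref{sec:prelim}. With probability $1/2$, output $e_i$ for the highest bidder $i$. Otherwise, put each agent in a sample $S$ independently with probability $1/2$, and let $\tau$ be the highest bid in $S$, or zero if $S$ is empty. Draw $r$ uniformly from $\{0,\ldots,\ell\}$ and output $A[U_r]$, where $U_r=\{i\notin S:b_i\geq\tau/2^r\}$.

\begin{theorem}
This transformation is universally \DSIC{}, makes at most $n+1$ queries, and has loss at most $16(\ell+1)$.
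\end{theorem}

\begin{proof}
The first branch is monotone. In the second branch, fix $S$ and $r$. Only members of $U_r$ are served, and a member who raises her bid does not change $U_r$. Hence every realization is monotone.

Let $x$ be optimal at $b$, let $j$ be a highest bidder, and let $D=\{i\neq j:b_i\geq b_j/n\}$. By Eq.~\eqref{eq:normal},
\[
\OPT(b)\leq2cb_j+\sum_{i\in D}b_ix_i.
\]
Suppose that $j\in S$, so $\tau=b_j$. Each $i\in D\setminus S$ has an index $r$ with $b_i/2\leq\tau/2^r\leq b_i$. Using Eq.~\eqref{eq:normal} again,
\[
\sum_{r=0}^{\ell}b\cdot A[U_r]\geq\frac1c\sum_{r=0}^{\ell}\frac{\tau}{2^r}\sum_{i\in U_r}x_i\geq\frac{1}{2c}\sum_{i\in D\setminus S}b_ix_i.
\]
For each $i\in D$, the event that $j\in S$ and $i\notin S$ has probability $1/4$. The expected welfare is therefore at least
\[
\frac{b_j}{2}+\frac{1}{16c(\ell+1)}\sum_{i\in D}b_ix_i\geq\frac{\OPT(b)}{16c(\ell+1)}.\qedhere
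\]
\end{proof}

\begin{thebibliography}{AAA+26}

\bibitem[AAA+26]{AAA26}
M.~Afshinmehr, J.~Ascher, A.~Ashuri, V.~Gkatzelis, P.~Mahmoudkhan, A.~Rubinstein, and D.~Schoepflin.
Tight approximation bounds for clock auctions. arXiv:2612.15114, 2026.

\bibitem[BGG+22]{BGG22}
E.~Balkanski, P.~Garimidi, V.~Gkatzelis, D.~Schoepflin, and X.~Tan.
Deterministic budget-feasible clock auctions. In \emph{SODA}, 2022.

\bibitem[BLP09]{BLP09}
M.~Babaioff, R.~Lavi, and E.~Pavlov.
Single-value combinatorial auctions and algorithmic implementation in undominated strategies. \emph{Journal of the ACM}, 56(1), 2009.

\bibitem[CGS22]{CGS22}
G.~Christodoulou, V.~Gkatzelis, and D.~Schoepflin.
Optimal deterministic clock auctions and beyond. In \emph{ITCS}, 2022.

\bibitem[CIL12]{CIL12}
S.~Chawla, N.~Immorlica, and B.~Lucier.
On the limits of black-box reductions in mechanism design. In \emph{STOC}, 2012. See also arXiv:1109.2067.

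\bibitem[DNS10]{DNS10}
S.~Dobzinski, N.~Nisan, and M.~Schapira.
Approximation algorithms for combinatorial auctions with complement-free bidders. \emph{Mathematics of Operations Research}, 35(1), 2010.

\bibitem[DR14]{DR14}
S.~Dughmi and T.~Roughgarden.
Black-box randomized reductions in algorithmic mechanism design. \emph{SIAM Journal on Computing}, 43(1), 2014.

\bibitem[ES73]{ES73}
P.~Erd\H{o}s and J.~L. Selfridge.
On a combinatorial game. \emph{Journal of Combinatorial Theory, Series A}, 14(3), 1973.

\bibitem[FGHK02]{FiatGHK02}
A.~Fiat, A.~V. Goldberg, J.~D. Hartline, and A.~R. Karlin.
Competitive generalized auctions. In \emph{STOC}, 2002.

\bibitem[GLT19]{GLT19}
E.~Gergatsouli, B.~Lucier, and C.~Tzamos.
The complexity of black-box mechanism design with priors. In \emph{EC}, 2019. arXiv:1906.10794.

\bibitem[HL10]{HL10}
J.~D. Hartline and B.~Lucier.
Bayesian algorithmic mechanism design. In \emph{STOC}, 2010.

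\bibitem[HWZ11]{HWZ11}
Z.~Huang, L.~Wang, and Y.~Zhou.
Black-box reductions in mechanism design. In \emph{APPROX}, 2011.

\bibitem[Mye81]{Mye81}
R.~B. Myerson.
Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[PS14]{PS14}
R.~Pass and K.~Seth.
On the impossibility of black-box transformations in mechanism design. In \emph{SAGT}, 2014.

\bibitem[Rou13]{Rou13}
T.~Roughgarden.
CS364A: Algorithmic game theory, Lecture 4. Lecture notes, Stanford University, 2013.

\bibitem[SLZ26]{SLZ26}
Y.~Shi, R.~Lavi, and J.~Zhang.
BROCADE: Broker-based contract design for the multi-agency model. arXiv:2610.35291, 2026.

\bibitem[Suk17]{Suk17}
W.~Suksompong.
On black-box transformations in downward-closed environments. arXiv:1707.00230, 2017.

\end{thebibliography}

\end{document}
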